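\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}
\title{Characterization of $4$-critical triangle-free graphs of logarithmic edge-width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $c$ such that a triangle-free graph drawn in a surface of Euler genus $g$ with edge-width at least $c\log(g+2)$ is 3-colorable if and only if it contains no odd quadrangulation of the surface. In particular, on orientable surfaces this edge-width guarantees 3-colorability. This extends to all surfaces the edge-width criterion that Dvořák and Pekárek obtained from their description of 4-critical triangle-free toroidal graphs. The bound is optimal up to the value of $c$. The previous bound was $O(g^{4/3})$, for orientable surfaces only.
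\end{abstract}

\section{Introduction}

Gr\"otzsch~\cite{grotzsch} proved that three colors suffice for every planar graph without triangles. On all other surfaces there are obstructions, and one would like to know the minimal ones. These are the \emph{$4$-critical} graphs: they are not 3-colorable, but all their proper subgraphs are. In the projective plane, Gimbel and Thomassen~\cite{gimbel} showed that every 4-critical triangle-free graph is a non-bipartite quadrangulation. For the torus, Dvořák and Pekárek~\cite{torus} found by a computer search 186 templates that represent all such graphs. The main consequence of their list concerns the \emph{edge-width}, the minimum length of a non-contractible cycle.

\begin{theorem}[Dvořák and Pekárek~\cite{torus}]\label{thm-torus}
Triangle-free toroidal graphs of edge-width at least six are $3$-colorable.
\end{theorem}

On non-orientable surfaces, one obstruction survives no matter how large the edge-width is. In a graph with a 2-cell drawing, give the boundary walk of each face a direction, and call an edge \emph{incoherent} if these walks traverse it twice in the same direction. For a quadrangulation, the parity of the number of incoherent edges does not depend on the directions. The quadrangulation is \emph{odd} if this number is odd. Odd quadrangulations exist only in non-orientable surfaces, and they are not 3-colorable~\cite{ahnno,mohsey}.

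Extending results of Hutchinson~\cite{hutch}, Mohar and Seymour~\cite{mohsey}, and Nakamoto, Negami and Ota~\cite{nno} on graphs with even faces, Dvořák, Král' and Thomas~\cite{trfree6} proved that odd quadrangulations are the only obstructions once the edge-width exceeds an unspecified function of the surface. The best quantitative result we know of is the following.

\begin{theorem}[Bang, Dvořák, Heath and Lidický~\cite{bdhl}]
A triangle-free graph drawn in an orientable surface of Euler genus $g>0$ with edge-width $\Omega(g^{4/3})$ is $3$-colorable. If the drawing is $2$-cell and all faces have even length, then edge-width $\Omega(g\log g)$ suffices.
\end{theorem}

Their proof uses bounds on the width of $g$-dimensional polytopes without lattice points, and general bounds of this kind are at least linear in $g$. For graphs of girth at least five, logarithmic edge-width is known to suffice, by the theory of hyperbolic families of Postle and Thomas~\cite{pothom}. That theory does not cover triangle-free graphs, as the critical ones can contain arbitrarily large quadrangulated regions. Our main result is that the logarithmic bound nevertheless holds for all triangle-free graphs and all surfaces.

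\begin{theorem}\label{thm-main}
There exists a constant $c$ with the following property. Let $G$ be a triangle-free graph drawn in a surface $\Sigma$ of Euler genus $g$ with edge-width at least $c\log(g+2)$. Then $G$ is $3$-colorable if and only if no subgraph of $G$ is an odd quadrangulation of $\Sigma$.
\end{theorem}

\begin{corollary}
Every triangle-free graph drawn in an orientable surface of Euler genus $g$ with edge-width at least $c\log(g+2)$ is $3$-colorable.
\end{corollary}

The order of magnitude is optimal for every surface, as the random construction of Erdős~\cite{erdos} shows. For a large constant $d$, the random graph $G(n,d/n)$ typically has $O(n)$ edges, no independent set of size $n/4$, and $o(n)$ cycles shorter than $\log n/(2\log d)$. Deleting a vertex from each of these cycles leaves a non-3-colorable graph of girth $\Omega(\log n)$. A graph with $m$ edges can be drawn in every surface of Euler genus greater than $2m$. Hence, every surface of large Euler genus $g$ carries a non-3-colorable graph of girth $\Omega(\log g)$, and such a graph contains no quadrangulation.

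The proof of Theorem~\ref{thm-main} needs no computer. Our constant $c$ is very large, so for the torus Theorem~\ref{thm-torus} remains sharper, and we do not list the critical graphs whose edge-width is below the threshold.

\subsection*{Proof outline}

A 3-coloring can be recovered from a real function on the directed edges that is at most one in absolute value and has prescribed sums modulo six on closed walks. As in~\cite{duality,bdhl}, finding such a function in a quadrangulation is a rounding problem in the cohomology lattice of the surface. We solve it with error $O(\log g)$ divided by the edge-width (Theorem~\ref{thm-round}), by contracting the parts of a random partition. The analysis of this partition is adapted from work on Steiner point removal by Kamma, Krauthgamer and Nguyen~\cite{kkn} and especially by Filtser~\cite{filtser}. Combined with a theorem on modular orientations, the rounding also handles graphs whose short odd cycles are confined to small, distant spots (Lemma~\ref{lemma-holes}).

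In a general critical graph, the faces of length at least five can form large clusters. We connect the nearby ones into a subgraph called the net, which is surrounded by wide quadrangulated collars. In each collar we identify vertices along a closed curve, so that the curve passes through few vertices. The graph outside these curves is colored using Lemma~\ref{lemma-holes}. We then show that the coloring extends to the inside. By a theorem of Dvořák, Král' and Thomas~\cite{trfree4}, the total length of the long faces of a minimal obstruction would be linear in its genus and its number of precolored vertices. The net and the collars force this length to be much larger. This last comparison is in the spirit of~\cite{pothom}.

\subsection*{Algorithmic remarks}

Suppose $G$ satisfies the assumptions of Theorem~\ref{thm-main}. Deleting everything drawn inside the disks bounded by 4-cycles does not affect 3-colorability, by Theorem~\ref{thm-six} below. Afterwards, no proper subgraph quadrangulates the surface, and it remains to check whether the graph itself is an odd quadrangulation. Thus, 3-colorability of these graphs can be decided in polynomial time even when the surface is a part of the input.

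\section{Preliminaries}

Surfaces are compact and connected, and they have no boundary unless we mention their \emph{cuffs} (boundary components). Graphs may have parallel edges, and logarithms are binary. A contractible cycle bounds a disk, which is unique unless the surface is the sphere. Every closed walk shorter than the edge-width is contractible. A cycle in an annulus is \emph{essential} if it does not bound a disk there. A face or a facial walk is \emph{long} if its length is at least five.

For a connected graph $H$ drawn in $\Sigma$, let $\Sigma_H$ be the surface obtained from a small neighborhood of $H$ by capping its cuffs with disks. The drawing of $H$ in $\Sigma_H$ is 2-cell and has the same facial walks. Passing to $\Sigma_H$ neither increases the Euler genus nor decreases the edge-width.

Besides the theorem of Gr\"otzsch, we use the following three results.

\begin{theorem}[Gimbel and Thomassen~\cite{gimbel}]\label{thm-six}
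Let $G$ be a triangle-free graph drawn in a disk whose boundary is a cycle $C$ of $G$ of length at most six. If some $3$-coloring of $C$ does not extend to $G$, then $|C|=6$ and $G$ has a subgraph containing $C$ whose faces in the disk all have length four.
\end{theorem}

\begin{theorem}[Dvořák, Král' and Thomas~{\cite[Theorem 1.3]{trfree4}}]\label{thm-dkt}
There is a constant $\kappa_0$ with the following property. Let $G$ be a $4$-critical graph drawn in a surface of Euler genus $g$, with $t$ triangles and with $q$ cycles of length four that do not bound a $2$-cell face. Then $\sum_f(|f|-4)\le\kappa_0(g+t+q-1)$, where the sum is over all faces.
\end{theorem}

\begin{theorem}[Lovász, Thomassen, Wu and Zhang~\cite{ltwz}]\label{thm-ltwz}
If every edge-cut of odd size in a graph has at least $6p+1$ edges, then the graph has an orientation in which the outdegree and the indegree of each vertex are congruent modulo $2p+1$.
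\end{theorem}

\begin{corollary}\label{cor-orient}
If every edge-cut of odd size in a graph has at least $97$ edges, then the graph has an orientation in which the outdegree minus the indegree is $\pm33$ at the vertices of odd degree and $0$ at the other vertices.
\end{corollary}
\begin{proof}
By the splitting lemma of Zhang~\cite{zhang}, at any vertex of degree other than $0$, $2$ and $97$ we can split off two edges so that all odd cuts still have at least $97$ edges. Repeat this, also suppressing vertices of degree two and discarding loops, until all degrees are $0$ or $97$. Apply Theorem~\ref{thm-ltwz} with $p=16$. At a vertex of degree $97$, the difference is an odd multiple of $33$, and so it is $\pm33$. Finally, lift the orientation back.
\end{proof}

We need Theorem~\ref{thm-dkt} with precolored vertices.

\begin{lemma}\label{lemma-prec}
There is a positive integer $\kappa$ with the following property. Let $H$ be a simple triangle-free graph with a $2$-cell drawing in a surface of Euler genus $h$, in which all faces have length at least four and every $4$-cycle bounds a face. Let $U$ be an independent set of $b$ vertices. Suppose a $3$-coloring $\varphi$ of $U$ does not extend to $H$, but extends to $H-e$ for every edge $e$. Then the long faces of $H$ have total length at most $\kappa(h+b)$.
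\end{lemma}
\begin{proof}
Since $|f|\le5(|f|-4)$ for a long face $f$, it suffices to show that $\sum_f(|f|-4)=O(h+b)$. For $b=0$, this is Theorem~\ref{thm-dkt}. Otherwise, add a triangle $t_0t_1t_2$, and for each $u\in U$ add two adjacent vertices joined to both $u$ and $t_{\varphi(u)}$. The resulting graph is not 3-colorable, but it becomes so when any edge of $H$ is deleted. Hence, it has a 4-critical subgraph $H'\supseteq H$.

Insert the at most $8b$ additional edges of $H'$ into the drawing one by one, keeping it 2-cell. Each insertion raises the Euler genus by at most two, affects at most two faces, and lowers $\sum_f(|f|-4)$ by at most two. Moreover, $H'$ has $O(b)$ triangles and $O(b)$ cycles of length four not contained in $H$. The claim follows from Theorem~\ref{thm-dkt} for $H'$.
\end{proof}

The remaining two facts are standard.

\begin{lemma}\label{lemma-rank}
Let $Y$ be a graph drawn in a surface $\Sigma$ of Euler genus at most $g$ with edge-width at least $k$. If the cycles of $Y$ span a subspace of dimension $r$ in $H_1(\Sigma;\ZZ_2)$, then $|E(Y)|\ge rk/(4\log(g+2))$.
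\end{lemma}
\begin{proof}
Passing to a subgraph, we can assume that the cycle space of $Y$ has dimension $r\le g$ and all cycles of $Y$ are non-contractible. Suppose $r\ge1$, and repeatedly delete vertices of degree at most one. Each remaining component is a cycle or a subdivision of a multigraph of minimum degree at least three with fewer than $2g$ vertices. Such a multigraph has a cycle of length at most $2\log(2g)+2\le4\log(g+2)$. Hence, some cycle contains at least $k/(4\log(g+2))$ consecutive edges joined by vertices of degree two. Deleting these edges lowers $r$ by one, and we use induction.
\end{proof}

\begin{observation}\label{obs-hex}
Consider a quadrangulated disk whose boundary is divided into four paths, called sides.
\begin{itemize}
\item[\textup{(i)}] Add a diagonal to each face. If a set of vertices meets every path between two opposite sides, then it contains a path between the other two sides.
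\item[\textup{(ii)}] Let $\psi$ be an integer function on the vertices that changes by at most one along each edge, is $0$ on one side, and is greater than $4t$ on the opposite side. Then the other two sides are joined by $t$ disjoint paths (without diagonals) on which $1\le\psi\le4t$.
\end{itemize}
\end{observation}
\begin{proof}
Part (i) is the Hex lemma. For (ii), apply it to $\psi^{-1}(\{4j+2,4j+3\})$ for $0\le j<t$, and replace each diagonal by two edges of its face.
\end{proof}

\section{Forms}

Throughout this section, $G$ is a graph with a 2-cell drawing in a surface $\Sigma$, and the boundary walk of each face has a fixed direction. A \emph{form} is a real function $\beta$ on the directed edges that changes sign when an edge is reversed. We write $\beta(W)$ for its sum along a walk $W$, and $\beta(f)$ for its sum along the boundary walk of a face $f$. The form is \emph{closed} if $\beta(f)=0$ for all faces $f$. Its value on a closed walk then depends only on the homotopy class of the walk. The form is \emph{admissible} if $\beta(W)-3|W|\in6\ZZ$ for every closed walk $W$.

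\subsection{Forms and 3-colorability}

\begin{observation}\label{obs-pot}
If $\beta(C)\le a|C|$ for every directed cycle $C$, where $a\ge0$, then some form $\beta'$ agrees with $\beta$ on all closed walks and satisfies $|\beta'(e)|\le a$ for all edges $e$.
\end{observation}
\begin{proof}
With the edge lengths $a-\beta(e)$, there is no closed walk of negative length. Let $\pi$ be the distance from a fixed vertex, and let $\beta'(uv)=\beta(uv)+\pi(v)-\pi(u)$.
\end{proof}

\begin{lemma}\label{lemma-col}
If an admissible form $\beta$ satisfies $\beta(C)\le|C|$ for every directed cycle $C$, then $G$ is $3$-colorable.
\end{lemma}
\begin{proof}
We can assume $|\beta(e)|\le1$ for all $e$. For a walk $P$ from a fixed vertex to $v$, the value $x(v)=(3|P|+\beta(P))/2$ modulo $3$ does not depend on $P$. Along each edge, $x$ increases by a number in $[1,2]$. Thus, $\lfloor x\rfloor\bmod3$ is a 3-coloring.
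\end{proof}

\subsection{Rounding closed forms}

\begin{theorem}\label{thm-round}
For every $\varepsilon>0$ there is a constant $c_\varepsilon$ with the following property. Suppose $\Sigma$ has Euler genus $g$ and $G$ has edge-width at least $c_\varepsilon\log(g+2)$. Then for every closed form $\alpha$, there is an integral closed form $\zeta$ such that $|\alpha(W)-\zeta(W)|\le\varepsilon|W|$ for all closed walks $W$.
\end{theorem}

We first reduce the size of the graph. Sharp results of this kind for triangulations were obtained by Delecroix, Fontaine and de Mesmay~\cite{dfm}, but any polynomial bound serves our purpose.

\begin{lemma}\label{lemma-small}
Suppose $\Sigma$ has Euler genus $g\ge1$ and $G$ has edge-width at least $k$, where $k\ge3$ is an integer. Then there is a graph $G^\circ$ with $O(g^3k^3)$ vertices and a $2$-cell drawing in $\Sigma$ of edge-width at least $k$, such that each closed walk of $G$ is homotopic to a closed walk of $G^\circ$ that is at most four times as long.
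\end{lemma}
\begin{proof}
Contract edges and delete contractible loops as long as the edge-width stays at least $k$. We can thus assume that every edge lies on a non-contractible $k$-cycle. Let $\CC$ be a maximal family of disjoint non-contractible $k$-cycles. Every vertex is at distance at most $k/2$ from one of them.

Call a face of $\bigcup\CC$ a \emph{tube} if it is an annulus bounded by two-sided cycles. While some cycle of $\CC$ is incident with two distinct tubes, remove it from $\CC$, merging the tubes. If more than one cycle remains, then each is incident with a face that has negative Euler characteristic, is a M\"obius band, or is incident with a one-sided cycle. Therefore, $|\CC|=O(g)$.

A face other than a tube contains no removed cycle, and so a breadth-first search forest grown in it from its boundary has depth at most $k/2$. If the face has Euler characteristic $\chi$, then $1-\chi$ further edges, together with the forest paths from their ends, cut it into a disk. In each tube $A$, choose a shortest path $P_A$ between the two cuffs. If $|P_A|\le k$, cut $A$ into a disk along $P_A$; otherwise, call $A$ \emph{stretched}. Let $Y$ be the union of $\CC$ and of everything we have cut along. Then $Y$ has $O(gk)$ edges, and its faces are disks and stretched tubes.

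Obtain $G^\circ$ from $Y$ as follows. In each disk, add a shortest path inside the disk between every two positions on its boundary walk. In each stretched tube $A$, add $P_A$ and contract it to length $k$. The bound on the size is clear. A cycle of $G^\circ$ is a cycle of $G$ or contains a whole contracted path, so the edge-width is at least $k$.

A walk across a disk can be replaced by one of the added paths. Consider a stretched tube $A$. A closed walk winding $t$ times around $A$ has length at least $|t|k$, so it can be replaced by a walk along a cuff. The same holds for a walk with both ends in one cuff, as we see by closing it along this cuff in the direction in which it winds. Finally, let $S$ be a walk between the two cuffs, so that $|S|\ge|P_A|>k$. Extend $S$ along the second cuff and back along $P_A$. This gives a walk of length at most $2|S|+k/2$ with both ends in the first cuff. Hence, $S$ is homotopic to a walk in $G^\circ$ of length at most $2|S|+2k\le4|S|$.
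\end{proof}

The counting of pieces in the next proof follows Filtser~\cite{filtser}.

\begin{lemma}\label{lemma-forest}
For every positive integer $\lambda$ there is a constant $a$ with the following property. If $G$ has at most $n$ vertices, where $n\ge2$, and edge-width at least $k\ge a\log n$, then $G$ contains a forest $F$ such that each closed walk $W$ is homotopic to a closed walk that uses edges outside $F$ at most $8|W|/\lambda$ times.
\end{lemma}
\begin{proof}
Let $\ell=\lfloor k/4\rfloor$ and $p=1/(256\lambda)$. We can assume $\ell\ge\lambda$. We partition the vertices into clusters. In each step, take a vertex $x$ of the subgraph induced by the unclustered vertices, and choose an independent random integer $r\ge0$ with $\Pr[r\ge i]=(1-p)^i$. The ball of radius $r$ around $x$ in this subgraph is the next cluster, and we add its breadth-first search tree to $F$.

For each pair of vertices at distance at most $\ell$, fix a shortest path $P$ between them. Divide $P$ into at most $s=\lfloor\ell/\lambda\rfloor+1$ blocks, each of at most $\lambda$ consecutive vertices. Initially, all vertices of $P$ are \emph{active}. A step is a \emph{hit} if its cluster contains an active vertex. In that case, let $u$ and $v$ be the first and the last active vertex of $P$ in the cluster. We record the subpath from $u$ to $v$ and deactivate all its vertices. Note that active vertices are always unclustered.

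A \emph{piece} is a maximal run of consecutive active vertices within a block. A hit increases the number of pieces by at most one. If the cluster contains a whole piece, then the number decreases by at least one. Given the past and given that the step is a hit, the cluster contains the piece nearest to $x$ with probability at least $(1-p)^\lambda\ge1-1/256$. If there are more than $2s$ hits, then more than $s/2$ of the first $2s$ hits fail to contain a whole piece. This has probability at most $2^{2s}256^{-s/2}=4^{-s}$.

For $a$ large enough, $n(1-p)^\ell+n^24^{-s}<1$. Hence, we can fix an outcome in which all radii are at most $\ell$ and each path $P$ has at most $2s\le4\ell/\lambda$ hits.

Any two subpaths recorded for $P$ are nested or disjoint, so the maximal ones partition $V(P)$. Replace each maximal one by the path in $F$ with the same ends. The two paths are homotopic, since their total length is at most $3\ell<k$. Thus $P$, and with it every walk of length at most $\ell$ with the same ends, is homotopic to a walk with at most $4\ell/\lambda$ edges outside $F$. A non-contractible closed walk $W$ splits into at most $2|W|/\ell$ walks of length at most $\ell$, and the lemma follows.
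\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-round}]
For $g=0$, take $\zeta=0$. Otherwise, let $\lambda=\lceil64/\varepsilon\rceil$ and $k=\lceil c_\varepsilon\log(g+2)\rceil$. Let $G^\circ$ be the graph from Lemma~\ref{lemma-small}. If $c_\varepsilon$ is large enough, then Lemma~\ref{lemma-forest} gives a forest $F$ in $G^\circ$. Represent the cohomology class of $\alpha$ by a closed form $\alpha^\circ$ on $G^\circ$ that vanishes on $F$.

If $\Sigma$ is orientable, then closed forms are circulations in the dual graph. By the integrality of flows, we can round each value of $\alpha^\circ$ up or down to get an integral closed form $\zeta^\circ$. If $\Sigma$ is not orientable, then round the lift of $\alpha^\circ/2$ to the orientable double cover in this way, and let $\zeta^\circ(e)$ be the sum of the values on the two lifts of $e$. In both cases, $\alpha^\circ-\zeta^\circ$ vanishes on $F$ and is at most two in absolute value on the other edges.

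Let $\zeta$ be an integral closed form on $G$ in the class of $\zeta^\circ$. The two lemmas give $|\alpha(W)-\zeta(W)|\le2\cdot8\cdot4|W|/\lambda\le\varepsilon|W|$.
\end{proof}

Let $c_1\ge1$ be the constant of Theorem~\ref{thm-round} for $\varepsilon=1/60$. Let $\iota$ denote the number of incoherent edges of $G$. For every form $\sigma$ with values $\pm1$, the contributions of the coherent edges to $\sum_f\sigma(f)$ cancel, and so
\begin{equation}\label{eq-par}
\sum_f\sigma(f)\equiv2\iota\pmod4.
\end{equation}

\begin{corollary}\label{cor-adm}
Suppose $\Sigma$ has Euler genus at most $g$ and $G$ has edge-width at least $c_1\log(g+2)$. Let $\beta$ be a form with $\beta(f)-3|f|\in6\ZZ$ for all faces $f$. If $\Sigma$ is not orientable, assume also that $\sum_f\beta(f)\equiv6\iota\pmod{12}$. Then there is a closed form $\delta$ such that $\beta+\delta$ is admissible and $|\delta(e)|\le1/10$ for all edges $e$.
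\end{corollary}
\begin{proof}
Take a form $\sigma$ with values $\pm1$, and consider the integers $m(f)=(\beta(f)-3\sigma(f))/6$. If $\Sigma$ is orientable, we can assume that no edge is incoherent, and then these integers sum to zero. Otherwise, their sum is even by (\ref{eq-par}).

In both cases, there is an integral form $\xi$ with $\xi(f)=m(f)$ for all $f$. Indeed, using a spanning tree of the dual graph, we achieve this for all faces but one. The error in the last face is zero in the orientable case. In the other case it is even, and we remove it using a one-sided closed walk in the dual graph.

The form $\alpha=(\beta-3\sigma-6\xi)/6$ is closed. Let $\zeta$ be given by Theorem~\ref{thm-round}, and obtain $\delta$ from $6(\zeta-\alpha)$ by Observation~\ref{obs-pot}. On closed walks, $\beta+\delta$ agrees with the admissible form $3\sigma+6\xi+6\zeta$.
\end{proof}

\begin{corollary}\label{cor-quad}
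An odd quadrangulation is not $3$-colorable. Any other quadrangulation of a surface of Euler genus $g$ with edge-width at least $c_1\log(g+2)$ is $3$-colorable.
\end{corollary}
\begin{proof}
A coloring by $\ZZ_3$ defines a form with values $\pm1$, congruent to the differences of colors. This form vanishes on 4-faces, so $\iota$ is even by (\ref{eq-par}). For the second claim, apply Corollary~\ref{cor-adm} to $\beta=0$ and use Lemma~\ref{lemma-col}.
\end{proof}

\subsection{Graphs with holes}

\begin{lemma}\label{lemma-holes}
Suppose $\Sigma$ has Euler genus at most $g$, and $G$ is loopless and has edge-width at least $c_1\log(g+2)$. Let some faces, at least one, be designated as \emph{holes}, and let all other faces have length two or four. Suppose there is a set $S$ of vertices with the following properties.
\begin{itemize}
\item[\textup{(a)}] Every cycle of length less than $100$ bounds a disk without holes, or lies in the ball of radius $200$ around a vertex of $S$.
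\item[\textup{(b)}] The balls of radius $50000$ around the vertices of $S$ are pairwise disjoint. Each of them lies in a disk that contains exactly one hole, and all cycles in this disk surrounding the hole have length at least five.
\end{itemize}
Then $G$ is $3$-colorable.
\end{lemma}
\begin{proof}
We refer to the balls of radius $200$ as \emph{cores} and to those of radius $50000$ simply as \emph{balls}. Give capacity $u(e)=100$ to each edge $e$ with both ends in a core, and capacity $u(e)=1$ to all other edges.

Every cut of the dual graph that separates two holes has capacity at least $100$. Indeed, the edges of the cut form a union of edge-disjoint cycles of $G$. If the capacity is less than $100$, then by (a) all these cycles bound disks without holes. One side of the cut is the symmetric difference of the sets of faces in these disks, and so it contains no hole.

Direct the faces so that the total capacity of the incoherent edges is minimum. Reversing the faces on one side of a dual cut exchanges its coherent and incoherent edges. Hence, the coherent edges carry at least half of the capacity of each cut. In particular, they form a connected spanning subgraph of the dual. This subgraph contains a set $J$ of edges whose vertices of odd degree are exactly the faces of odd length.

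Form a multigraph on the faces by taking $2u(e)$ copies of each coherent dual edge $e$, and one more copy if $e\in J$. Its vertices of odd degree are the faces of odd length. Hence, each of its odd cuts separates two holes and has at least $100$ edges. Take the orientation from Corollary~\ref{cor-orient} and send $1/11$ of a unit of flow along each edge. Only coherent edges are used, so this flow defines a form $\beta_1$ such that $\beta_1(f)=\pm3$ for odd faces, $\beta_1(f)=0$ for even faces, and $|\beta_1(e)|\le3u(e)/11$.

The sum $\sum_f\beta_1(f)$ is divisible by six. If $\Sigma$ is orientable or this sum is congruent to $6\iota$ modulo $12$, let $\beta_2=0$. Otherwise, fix a hole $f_0$ and pass to the orientable double cover. A cycle of the cover of capacity less than $100$ projects to a closed walk which, by (a), is contractible in the complement of the holes. So this cycle bounds a disk without holes. As before, each dual cut between the two lifts of $f_0$ has capacity at least $100$. Thus, there is a dual flow of value six between them that uses at most $0.06u(e)$ on each edge $e$. View this flow as a form and average it over the two lifts of each edge. Since the deck transformation reverses the orientation, we obtain a form $\beta_2$ with $\beta_2(f_0)=\pm6$ that vanishes on all other faces. If $f_0$ is odd, choose its sign so that $(\beta_1+\beta_2)(f_0)=\pm3$.

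Corollary~\ref{cor-adm} applied to $\beta_1+\beta_2$ gives an admissible form $\beta$ with
$$|\beta(e)|\le\tfrac3{11}u(e)+0.06u(e)+0.1\le u(e)/2.$$
Its value is $\pm3$ on odd holes, $0$ or $\pm6$ on even holes, and $0$ on the other faces. By Lemma~\ref{lemma-col}, it remains to show that $\beta(C)\le|C|$ for every directed cycle $C$.

Suppose $C$ lies in a ball. Then either $\beta(C)=0$, or $C$ surrounds the hole in the disk from (b). In the latter case, $|C|\ge5$ and $|C|$ has the same parity as the length of the hole. Hence, $|\beta(W)|\le|W|$ for all cycles, and thus for all closed walks $W$, in a ball. Let $P$ be a path in a ball with both ends in its core. Closing $P$ by at most $400$ edges of the core, we get
$$|\beta(P)|\le|P|+400+400\cdot50=|P|+20400.$$

The inequality for $C$ is clear if $C$ avoids all cores. In the remaining case, $C$ meets a core and is not contained in a ball. Then $C$ alternates between paths $P$ as above (possibly single vertices) and paths $P'$ of length at least $49800$ whose edges have capacity one. The latter satisfy $\beta(P')\le|P'|/2\le|P'|-24900$. Summing up, we get $\beta(C)\le|C|$.
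\end{proof}

\section{A complete description of 4-critical triangle-free graphs of logarithmic edge-width}

With $\kappa$ from Lemma~\ref{lemma-prec}, let
$$D=10^6\kappa,\qquad L=3D,\qquad R=10^5\kappa L,\qquad c=500R(c_1+400\kappa L).$$
By Corollary~\ref{cor-quad}, Theorem~\ref{thm-main} follows from the next claim.

\begin{theorem}\label{thm-crit}
Every $4$-critical triangle-free graph drawn in a surface of Euler genus at most $g$ with edge-width at least $k=c\log(g+2)$ is a quadrangulation of this surface.
\end{theorem}

For the rest of the paper, fix $g$, and let $G$ drawn in $\Sigma$ be a counterexample with the fewest vertices. The graph $G$ is simple and connected and has minimum degree at least three. By Theorem~\ref{thm-six}, every cycle of length at most five bounds a face. Since $G$ is not a quadrangulation, it has a long facial walk. Replacing $\Sigma$ by $\Sigma_G$, we can assume that the drawing is 2-cell. By the theorem of Gr\"otzsch, $\Sigma$ is not the sphere. Let $N_0$ be the union of the boundaries of the long faces of $G$.

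\subsection{Short cycles}

The following argument is a variant of the folding lemma of Klostermeyer and Zhang~\cite{klozhang}.

\begin{lemma}\label{lemma-short}
If a cycle $C$ of length less than $100$ bounds a disk $\Lambda$ containing a long face $f_0$, then $C$ is at distance at most $70$ from $N_0$.
\end{lemma}
\begin{proof}
Otherwise, $\Lambda$ contains a vertex $v_1$ at distance exactly $60$ from $C$, and $v_1$ is at distance more than $10$ from $N_0$. Let $v_1v_2v_3v_4$ be a face at $v_1$. Identify $v_1$ with $v_3$ across this face. The resulting graph $G_1$ is not 3-colorable. It is triangle-free, since $v_1$ lies on no 5-cycle. A non-contractible cycle through the new vertex has more than $100$ consecutive edges in $\Lambda$, and these can be replaced by a shorter path in $C$. Hence, $G_1$ has edge-width at least $k$.

By the minimality of $G$, a 4-critical subgraph of $G_1$ quadrangulates $\Sigma$, and so some 4-cycle of $G_1$ surrounds $f_0$. This is not a cycle of $G$. Therefore, $G$ has a path of length four from $v_1$ to $v_3$ which, together with the diagonal $v_1v_3$, surrounds $f_0$ in $\Lambda$. In the same way, we get such a path from $v_2$ to $v_4$. The diagonals cross, and so the two paths share a vertex $z$.

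Let $P_i$ be the subpath between $v_i$ and $z$, and let $W_i$ be the closed walk formed by $P_i$, the edge $v_iv_{i+1}$ and $P_{i+1}$, with indices modulo four. For each $i$, the winding numbers of $W_i$ and $W_{i+1}$ around $f_0$ have an odd sum. Thus, for some $i$, both $W_i$ and $W_{i+2}$ have odd winding number. Their lengths sum to ten, so one of them contains a cycle of length at most five surrounding $f_0$. This cycle bounds $f_0$, contrary to the distance between $v_1$ and $N_0$.
\end{proof}

\subsection{The net and its collars}

An \emph{ear} of a subgraph $Y$ is a walk $v_0\ldots v_j$ with $j\ge1$ and with distinct edges not in $Y$, such that $v_0\in V(Y)$, the vertices $v_1,\ldots,v_{j-1}$ are distinct and not in $Y$, and $v_j\in V(Y)\cup\{v_1,\ldots,v_{j-1}\}$. Adding an ear increases the number of edges minus the number of vertices by one.

Starting from $N_0$, add ears of length at most $L$ for as long as possible, subject to the condition that every face which is an open disk is a face of $N_0$. Let $N_1$ be the result. Next, whenever a face of $N_1$ that is not a disk contains an ear of length at most $L$ that does not split it, add one such ear. We call it a \emph{closing ear}; by the maximality of $N_1$, it turns the face into a disk. The resulting subgraph $N$ is the \emph{net}. Each component of $N$ contains the boundary of a long face of $G$. The \emph{depth} of a vertex is its distance from $N$ in $G$.

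A face of $N$ is \emph{thin} if it is contained in an open disk whose boundary lies in $N$, and \emph{thick} otherwise. A thick face $\Theta$ is a face of $N_1$, and every ear of length at most $L$ drawn in $\Theta$ splits it into two faces, at least one of which is a disk. Cutting along $N$ turns $\Theta$ into a surface $\widehat\Theta$ with cuffs, quadrangulated by a graph $G_\Theta$. The cuffs consist of copies of the vertices and edges of $N$, and each edge has at most two copies in total.

\begin{lemma}\label{lemma-collar}
For each cuff $B$ of $\widehat\Theta$ there is a cycle $Z$ in $G_\Theta$ such that $B$ and $Z$ bound an annulus, each vertex of $Z$ has depth $D$ or $D+1$, and each edge of $Z$ has an end of depth $D$. The annuli of distinct cuffs are disjoint.
\end{lemma}
\begin{proof}
Grow a breadth-first search forest from the cuffs up to depth $D+1$. Consider an edge that joins two vertices of the forest and lies neither in the forest nor in a cuff. Together with the forest paths from its ends, it forms an ear of length at most $2D+3\le L$, which splits off a disk. Hence, both paths end in the same cuff, and the walk formed by the two paths and the edge is homotopic to a walk in this cuff.

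Let $U_B$ be the subgraph induced by the trees rooted in $B$. We have shown that every closed walk in $U_B$ is homotopic to a power of $B$. Therefore, a small neighborhood of $U_B$, together with those components of its complement that are disks, is an annulus. These annuli are disjoint for distinct cuffs.

The 4-faces incident with a vertex of $U_B$ of depth less than $D$ lie in this annulus. Consider the edges outside $B$ that are incident with exactly one of these faces. They form an even subgraph homologous to $B$ modulo two, and so they contain an essential cycle $Z$. Both ends of such an edge have depth at least $D$, and one of them has a neighbor of depth less than $D$.
\end{proof}

We call the annulus $A$ between $B$ and $Z$ a \emph{collar}. All vertices of $G_\Theta$ of depth less than $D$ lie in collars. Choose vertices $z_1,\ldots,z_m$ of depth $D$ in this cyclic order on $Z$, with $m$ as large as possible, so that either $m=1$ or every two cyclically consecutive ones are at distance at least $R$ in $A$. By maximality, each vertex of $Z$ between $z_i$ and $z_{i+1}$ is at distance at most $R$ from one of them. In particular, $z_i$ and $z_{i+1}$ are at distance at most $2R+1$.

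The collar is \emph{large} if $m\ge100$, and \emph{small} otherwise. In a small collar, all vertices of $Z$ are at distance at most $200R$ from $z_1$; we then keep only $z_1$ and set $m=1$.

Let $Q_i$ be the forest path of length $D$ from $z_i$ to $B$. These paths are disjoint. Indeed, if two of them met, then by planarity the paths starting on one of the arcs of $Z$ between them would all have the same end in $B$. Two consecutive vertices $z_i$ would then be at distance at most $2D<R$.

Cutting along the paths $Q_i$ divides $A$ into quadrangulated disks $\Delta_1,\ldots,\Delta_m$, the \emph{sectors}. The sector $\Delta_i$ has its \emph{top} in $Z$, its \emph{bottom} in $B$, and \emph{walls} $Q_i$ and $Q_{i+1}$. In a large collar, the walls of a sector are at distance more than $R/2$. The \emph{height} of a vertex of $A$ is its distance from $Z$ in $A$. The depth and the height of a vertex sum to at least $D$, with equality on the walls. It follows that the height can also be measured within a sector.

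\begin{lemma}\label{lemma-island}
If $A$ is a small collar of $\Theta$, then $Z$ bounds a disk $\Lambda$ in $\Sigma$ that contains $A$. The set $\Lambda\setminus A$ contains a long face of $G$ and meets no thick face. All essential cycles in $A$ have length at least five.
\end{lemma}
\begin{proof}
Since $k>400R+1$ and $Z$ lies within distance $200R$ of $z_1$, the cycle $Z$ bounds a disk $\Lambda$. If $\Lambda$ did not contain $A$, then $\Lambda\cup(A\setminus B)$ would be an open disk containing $\Theta$ with boundary in $N$, and $\Theta$ would be thin.

The component of $N$ with the facial walk $B$ is thus drawn in $\Lambda$. The rest of $\Lambda\setminus A$ consists of the inner faces of this component, which are open disks with boundary in $N$. One of them contains a long face of $G$. An essential cycle in $A$ winds once around this face, and so it contains a cycle of $G$ surrounding the face. As 4-cycles bound faces, its length is at least five.
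\end{proof}

\subsection{Folding the collars}

Each sector $\Delta_i$ is bipartite. Let $\psi$ be the distance in $\Delta_i$ from the set of the top vertices in one class of the bipartition. Then $\psi$ equals the height or exceeds it by one. In each face, draw the diagonal joining the two vertices with even $\psi$. Since $D/2$ is even, the set $\psi^{-1}(D/2)$ meets every path from the top to the bottom. By Observation~\ref{obs-hex}(i), it contains a path $y_0\ldots y_n$ of diagonals from $Q_i$ to $Q_{i+1}$, with $y_1,\ldots,y_{n-1}$ in the interior of the sector. The vertices of this path have height $D/2-1$ or $D/2$, and thus depth at least $D/2$. These paths, together with at most one edge of each wall, form an essential simple closed curve in $A$.

We now contract some of the diagonals. The vertices created in this way are \emph{new}.
\begin{itemize}
\item If $A$ is large, then in each sector we contract $y_1\ldots y_{n-1}$ to a single vertex. Let $\gamma_A$ be the image of the closed curve. It contains at most three vertices of each sector.
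\item If $A$ is small, then we contract $y_1y_2$, $y_2y_3$, \ldots, $y_{n-2}y_{n-1}$ one by one, and stop as soon as the collar contains an essential cycle $\gamma_A$ of length at most six (possibly before the first contraction). This happens eventually, since after all the contractions we can follow the closed curve by a walk of length at most five.
\end{itemize}
Each contraction shortens the shortest essential cycle by at most two. Hence, essential cycles in small collars still have length at least five. In a large collar they meet all the walls, and so they have length at least $100$.

Let $G'$ and $G'_\Theta$ be the graphs obtained from $G$ and $G_\Theta$ by these contractions. The faces of $G'_\Theta$ have length two or four, and $G'$ is not 3-colorable.

\begin{lemma}\label{lemma-fold}
The graph $G'$ is loopless and triangle-free, and it has edge-width at least $(c_1+400\kappa L)\log(g+2)$. Every $4$-cycle of $G'$ bounds either a $4$-face of $G$, or a disk in a collar that contains no vertex of depth at most $D/4$.
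\end{lemma}
\begin{proof}
A cycle of length at most four without new vertices is a cycle of $G$. If it has a new vertex, then it lies in a collar and is not essential. So it bounds a disk in the collar and has even length. A shortest path to $N$ from a vertex of depth at most $D/4$ misses this cycle, and so the vertex lies outside the disk.

All vertices merged into one new vertex lie within distance $201R$ of some $z_i$ in $G$. Since $k>402R+2$, the path of diagonals between two of them is homotopic to a walk of length at most $402R$ through $z_i$. Hence, each cycle of $G'$ is homotopic to a closed walk of $G$ at most $500R$ times as long.
\end{proof}

\subsection{Coloring the thick faces}

\begin{lemma}\label{lemma-thick}
For each thick face $\Theta$, the graph $G'_\Theta$ is $3$-colorable.
\end{lemma}
\begin{proof}
Cap the cuffs of $\widehat\Theta$ with disks, and designate these disks as holes. The resulting surface has Euler genus at most $g$. A simple closed curve in $\Theta$ that is contractible in $\Sigma$ cuts off a planar part of $\Theta$, and so it is contractible in the capped surface. Thus, by Lemma~\ref{lemma-fold}, the edge-width is large enough for Lemma~\ref{lemma-holes}.

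For each small collar, put into $S$ the midpoint of $Q_1$ and the end of $Q_1$ in $B$. In $G'_\Theta$, these two vertices and the cycle $Z$ are pairwise at distance at least $D/2-1$. Hence, condition (b) holds, with the disk formed by the collar and its cap.

To verify (a), let $C$ be a cycle of length less than $100$. Suppose first that $C$ has no new vertex and no vertex of depth at most $70$. By Lemma~\ref{lemma-short}, the disk bounded by $C$ in $\Sigma$ contains no long face. It therefore contains no component of $N$, and it is a disk without holes in $\Theta$.

Otherwise, $C$ lies in a collar, and we can assume it is essential there. Then the collar is small, and $C$ meets $Q_1$. If $C$ has a new vertex, then it meets $Q_1$ at a height that differs from $D/2$ by at most $51$. If not, then it meets $Q_1$ at depth at most $120$. In both cases, $C$ lies in the ball of radius $200$ around a vertex of $S$.
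\end{proof}

Fix these colorings. Let $\Omega\subseteq\Sigma$ be the union, over all thick faces, of the closed parts that the curves $\gamma_A$ separate from the cuffs.

Consider a small collar $A$. The cycle $\gamma_A$ gives a closed walk of length at most six in $G'$ that winds once around a long face. By Lemma~\ref{lemma-fold}, no cycle of length at most four surrounds a long face, so this walk is a cycle of $G'$. It follows that the colorings from Lemma~\ref{lemma-thick} combine to a 3-coloring $\varphi$ of the part of $G'$ drawn in $\Omega$.

By Lemma~\ref{lemma-island}, the cycle $\gamma_A$ of a small collar bounds an open disk that is disjoint from $\Omega$ and contains a long face. No 4-cycle surrounds this face, and so $\varphi$ extends to the disk by Theorem~\ref{thm-six}. Let $\Pi$ be the closure of the part of $\Sigma$ outside $\Omega$ and these disks. Its boundary consists of the curves $\gamma_A$ of the large collars. Let $U$ be the set of vertices on these curves. It remains to extend the coloring from $U$ to the part of $G'$ drawn in $\Pi$.

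\subsection{Extending the coloring}

Since $G'$ is not 3-colorable, there is a minimal subgraph $H$ of $G'$ drawn in $\Pi$ such that the restriction of $\varphi$ to $U\cap V(H)$ does not extend to $H$. Let $b=|U\cap V(H)|$, and let $h$ be the Euler genus of $\Sigma_H$.

By minimality, $H$ is simple and connected, $U\cap V(H)$ is independent, the graph $J=H-U$ is connected and non-empty, and its vertices have degree at least three in $H$. Note that $J$ is a subgraph of $G$. If $b>0$, then $J$ meets $N$, as otherwise the coloring of some $G'_\Theta$ would color $H$.

Every 4-cycle of $H$ bounds a face of $H$. Indeed, suppose the disk from Lemma~\ref{lemma-fold} is not a face of $G$, so that it lies in a large collar $A$. The open annulus between $\gamma_A$ and $Z$ is disjoint from $H$, and hence from this disk. Thus, the interior of the disk contains no vertex of $U$. By Theorem~\ref{thm-six} and minimality, it contains no vertex of $H$.

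Let $K$ be the union of the closed 4-faces of $H$. Let $X$ be the union of the long facial walks of $H$, and let $x=|E(X)|$. Every point of $H$ outside $X$ is interior to $K$. The open 4-faces of $H$ are disjoint from $N$ and from the long faces of $G$. Consequently,
$$N\cap K\subseteq H,\qquad N_0\cap H\subseteq X,\qquad x>0,$$
where the last inequality holds because $K\ne\Sigma$. On the other hand, Lemma~\ref{lemma-prec} gives
\begin{equation}\label{eq-x}
x\le\kappa(h+b).
\end{equation}
We reach a contradiction by bounding both $h$ and $b$ in terms of the size of the graph $Y=X\cup(N\cap H)$.

\begin{lemma}\label{lemma-size}
$|E(Y)|\le16\kappa L(h+b)$.
\end{lemma}
\begin{proof}
Let $Y_1=X\cup(N_1\cap H)$. If a vertex of $H$ is not in $X$, then all edges of $N$ incident with it belong to $H$. Take the ears of $N_1$ in the order in which they were added, and cut them at their vertices in $X$. Each resulting part either lies in $H$, or has no edge and no internal vertex in $H$. As $N_0\cap H\subseteq X$, it follows that $Y_1$ is obtained from $X$ by adding some number $q$ of ears of length at most $L$.

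Consider $Y_1$ as drawn in $\Sigma_H$. Each of its faces is either a long face of $H$, or an open connected subset of $K$ disjoint from $N_1$. A face that is not incident with any edge of $X$ is of the second kind, and it is a face of $N_1$. It is not a disk, since otherwise its boundary would lie in $N_0\cap H\subseteq X$. Hence, at most $2x$ faces of $Y_1$ are disks. Euler's formula gives $|E(Y_1)|-|V(Y_1)|\le2x+h-2$. Since $|E(X)|-|V(X)|\ge-x$, we obtain $q\le3x+h-2$.

The cycle space of $Y_1$ has dimension at most $x+q$, and so $Y_1$ has at most $x+q+1$ faces. Each edge of $Y$ outside $Y_1$ belongs to a closing ear and lies in a face of the second kind. Such a face is contained in one face of $N_1$, so it meets at most one closing ear. Therefore,
$$|E(Y)|\le x+L(2q+x+1)\le8L(x+h),$$
and the claim follows from (\ref{eq-x}).
\end{proof}

\begin{lemma}\label{lemma-genus}
$h\le0.16(h+b)$.
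\end{lemma}
\begin{proof}
Let $\gamma$ be a simple closed curve in $\Sigma_H$ disjoint from $Y$. We claim that $\gamma$ is null-homologous modulo two. This is clear if $\gamma$ lies in a long face of $H$. Otherwise, $\gamma$ lies in $K$, and we can view it as a curve in a face of $N$ in $\Sigma$. If this face is thin, then $\gamma$ bounds a disk in $\Sigma$. If it is thick, then $\gamma$ lies in a large collar. There it either bounds a disk, or bounds an annulus together with the cycle $Z$, which is disjoint from $H$. In every case, each cycle of $H$ crosses $\gamma$ an even number of times. As $H$ is 2-cell in $\Sigma_H$, the claim follows.

By duality, the cycles of $Y$ span $H_1(\Sigma_H;\ZZ_2)$, and so the intersection form has rank $h$ on them. Their intersection numbers are the same in $\Sigma$. Hence, they span a subspace of dimension at least $h$ in $H_1(\Sigma;\ZZ_2)$. Lemmas~\ref{lemma-rank} and~\ref{lemma-fold} give $h\le|E(Y)|/(100\kappa L)$, and we apply Lemma~\ref{lemma-size}.
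\end{proof}

\begin{lemma}\label{lemma-bound}
$b\le0.04(h+b)$.
\end{lemma}
\begin{proof}
A vertex of a large collar is \emph{marked} if it is incident in the collar with a copy of an edge of $Y$. There are at most $4|E(Y)|$ marked vertices. A sector of a large collar is \emph{crossed} if it contains a path between its walls that consists of copies of edges of $J$.

We first show that a crossed sector contains at least $R/8$ marked vertices outside its walls. Let $P$ be the crossing path. Apply Observation~\ref{obs-hex}(ii) in the sector before the contractions, with $\psi$ the distance from one wall. We obtain $R/8$ disjoint paths from the top to the bottom that avoid both walls. In each of them, take the part from its last vertex in $P$ to the bottom. This part lies below $P$, and so it avoids $\gamma_A$ and is a path in $G'$.

Suppose no vertex of this part is incident in the collar with an edge of $X$. Its first vertex is incident with an edge of $H$. An edge drawn in $K$ and not belonging to $X$ has $K$ on both sides. Turning around the vertices of the part one after another, we see that all edges of the collar at these vertices are drawn in $K$. In particular, an edge of the cuff at the last vertex lies in $N\cap K\subseteq Y$. So in any case, the part contains a marked vertex. We conclude that at most $32|E(Y)|/R$ sectors are crossed.

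Assign each vertex $u\in U\cap V(H)$ to a sector $\Delta_i$ containing it. At most three vertices are assigned to each sector. By Lemma~\ref{lemma-size}, the number of vertices $u$ for which $\Delta_{i-2}$ or $\Delta_{i+2}$ is crossed is at most
$$6\cdot32|E(Y)|/R\le0.031(h+b).$$

Suppose now that neither of these two sectors is crossed, and let $\Delta=\Delta_{i-2}\cup\dots\cup\Delta_{i+2}$. The vertex $u$ has a neighbor $u'$ in $J$, which lies in $\Delta_{i-1}\cup\Delta_i\cup\Delta_{i+1}$. Since $J$ is connected and meets $N$, it contains a path from $u'$ to the cuff of the collar, and this path cannot leave $\Delta$. In $G$, the vertex $u'$ is adjacent to a vertex of height at most $D/2$ in $\Delta_i$. Hence, we can extend the path to the top of $\Delta$ through vertices of depth at least $D/2$.

By Observation~\ref{obs-hex}(ii) applied to the depth, $\Delta$ contains $D/16$ disjoint paths from $Q_{i-2}$ to $Q_{i+3}$ whose vertices have depth between $1$ and $D/4$. Each of them meets the path constructed above, necessarily in a vertex of $J$. If one of them had no vertex in $X$, then it would be drawn in $K$. By Lemma~\ref{lemma-fold}, the 4-faces of $H$ at these depths are faces of $G$. So this path would be contained in $J$, and it would cross $\Delta_{i-2}$. Therefore, $\Delta$ contains at least $D/16$ vertices of $X$ of positive depth.

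A vertex of positive depth lies in at most six such unions of five sectors, and $|V(X)|\le2x$. By (\ref{eq-x}), the number of vertices $u$ of this second kind is at most
$$3\cdot6\cdot2x\cdot16/D\le0.001(h+b).\qedhere$$
\end{proof}

Lemmas~\ref{lemma-genus} and~\ref{lemma-bound} imply $h+b=0$. Then $x=0$ by (\ref{eq-x}), which is a contradiction. This proves Theorem~\ref{thm-crit}, and with it Theorem~\ref{thm-main}.

\end{document}
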